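# Uniform $C^{1,1}$ estimates in periodic homogenization of fully nonlinear elliptic equations: a sharp criterion and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the solutions of $F(D^2u^\varepsilon,x/\varepsilon)=f$ to satisfy $C^{1,1}$ estimates uniformly in $\varepsilon$. The estimates hold up to the boundary, are linear in the data, allow Dini data, and require no differentiability of $F$. This strengthens the main theorem of Kim and Lee. We also answer their question on effective operators negatively. In dimensions $n\ge7$, there is a periodic operator, convex or concave at every point, whose effective equation has solutions that are not $C^{1,1}$.

## 1. Introduction

Let $\mathcal S^n$ be the space of symmetric matrices, with $A:B=\operatorname{tr}(AB)$ and $|M|^2=M:M$. Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. We study viscosity solutions of
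$$F(D^2u^\varepsilon,x/\varepsilon)=f\ \text{ in }\Omega,\qquad u^\varepsilon=g\ \text{ on }\partial\Omega. \tag{1.1}$$
Our standing hypotheses are, for some $\gamma\in(0,1]$,
$$\begin{gathered}\mathcal M^-(M-N)\le F(M,y)-F(N,y)\le\mathcal M^+(M-N),\\ F(0,y)=0,\quad F(M,\cdot)\text{ is }\mathbb Z^n\text{-periodic},\quad |F(M,y)-F(M,y')|\le\kappa|M||y-y'|^\gamma.\end{gathered}\tag{H}$$
An operator satisfying the first line is called *elliptic*. The effective operator is denoted by $\bar F$.

### Known results

An elliptic operator $G$ on $\mathcal S^n$ belongs to the class $S_2$ if there are $\bar\kappa,\bar\gamma>0$ such that, for every $N$, all solutions of $G(N+D^2v)=G(N)$ in $B_1$ satisfy
$$\|v\|_{C^{2,\bar\gamma}(B_{1/2})}\le\bar\kappa\|v\|_{L^\infty(B_1)}.$$
We write $F\in S_2$ if all the frozen operators $F(\cdot,y)$ have this property with common constants.

Avellaneda and Lin [AL] proved uniform $C^{1,1}$ estimates for linear equations. To my knowledge, the best nonlinear result is that of Kim and Lee [KL]. They prove an interior estimate when $F,\bar F\in S_2$ and $f$ is Hölder continuous. Their global estimate [KL, Theorem 1.1(ii)] assumes in addition that $\partial\Omega$ and $g$ are $C^{2,\alpha}$ and that
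$$|D_MF(M,y)-D_MF(M',y')|\le\kappa(|M-M'|+|y-y'|^\gamma). \tag{1.2}$$
The resulting bound depends on the norms of the data in an unspecified way. Condition (1.2) excludes every positively homogeneous nonlinear operator, including the standard Bellman and Isaacs operators. Kim and Lee also ask whether $C^{2,\alpha}$ estimates for all frozen operators imply such an estimate for $\bar F$.

Related results include the large-scale interior $C^{1,1}$ estimate of Armstrong and Lin [ArL] for linear random equations, and the uniform $W^{2,p}$ estimates, $p<\infty$, of S. Kim [K]. Sprekeler and Tran [ST] treat Bellman and Isaacs homogenization in a $W^{2,p}$ Cordes framework.

### New results

For a bounded open set $U$ and $f\in C(\bar U)$, put
$$\omega_f(r)=\sup_{x\in\bar U}\inf_{c\in\mathbb R}r^{-1}\|f-c\|_{L^n(U\cap B_r(x))},\qquad \|f\|_{X(U)}=\|f\|_{L^\infty(U)}+\int_0^{\operatorname{diam}U}\omega_f(r)\frac{dr}r .$$
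This Dini mean oscillation norm is invariant under dilations. It is finite for Dini continuous functions, and hence for Hölder functions.

We also fix a nondecreasing modulus $\omega(r)\ge r$ with $\int_0^1\omega(r)\,dr/r<\infty$. We write $C^{2,\omega}$ for functions, or boundaries, whose second derivatives have modulus of continuity $C\omega$.

**Definition.** An elliptic operator $H(M,x)$ is *regular*, with constant $K$, if the following holds for every ball $B=B_r(x_0)$ with $r\le1$ and every $f\in X(B)$. Each solution of $H(D^2u,x)=f$ in $B$ satisfies
$$\|D^2u\|_{L^\infty(B_{r/2}(x_0))}\le K\big(r^{-2}\|u\|_{L^\infty(B)}+\|f\|_{X(B)}\big).$$

No continuity of $D^2u$ is required.

**Theorem A.** *Let $F$ satisfy (H) and be regular. The following are equivalent.*

*(a) $\bar F$ is regular.*

*(b) The operators $F(M,x/\varepsilon)$, $\varepsilon>0$, are regular with a common constant.*

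*(c) For every bounded $C^{2,\omega}$ domain $\Omega$ there is $C$ such that, for all $\varepsilon>0$, $f\in X(\Omega)$ and $g\in C^{2,\omega}(\mathbb R^n)$,*
$$\|u^\varepsilon\|_{C^{1,1}(\bar\Omega)}\le C\big(\|f\|_{X(\Omega)}+\|g\|_{C^{2,\omega}}\big). \tag{1.3}$$

*(d) Estimate (1.3) holds for $\Omega=B_1$, $g=0$ and all $f\in X(B_1)$, along a sequence $\varepsilon\to0$.*

*The constant in (c) depends only on $n,\lambda,\Lambda,\kappa,\gamma,\omega,\Omega$ and the regularity constants of $F$ and $\bar F$.*

Regularity of $F$ is the case $\varepsilon=1$ of (b). So the interior estimate holds uniformly in $\varepsilon$ exactly when it holds at $\varepsilon=1$ and for the limit equation. The global estimate is then automatic.

**Corollary B.** *If $F$ satisfies (H) and $F,\bar F\in S_2$, then (1.3) holds. In particular, (1.3) holds for every convex or concave $F$ satisfying (H), and for every $F$ satisfying (H) when $n=2$.*

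Compared with [KL, Theorem 1.1(ii)], this removes (1.2), weakens Hölder data to Dini data, and makes the bound linear. The next theorem shows that the hypothesis on $\bar F$ cannot be omitted.

**Theorem C.** *Let $n\ge7$ and $\alpha\in(0,1)$. There is an operator $F$, satisfying (H) with $\gamma=1$ and some $\lambda,\Lambda,\kappa$, with the following properties.*

1. *For every $y$, the operator $F(\cdot,y)$ is positively $1$-homogeneous and is either convex or concave. In particular, $F\in S_2$.*
2. *The equation $\bar F(D^2U)=0$ has an entire solution that is not $C^{1,\alpha}$ near the origin.*
3. *For some Hölder function $f$, the solutions of (1.1) with $\Omega=B_1$ and $g=0$ satisfy $\|u^\varepsilon\|_{C^{1,\alpha}(B_{1/2})}\to\infty$ as $\varepsilon\to0$.*

This answers the question of Kim and Lee negatively. We do not settle it in dimensions $3\le n\le6$.

Section 3 adapts arguments of Caffarelli–Souganidis [CS] and Armstrong–Smart [AS]. Section 4 uses a Campanato iteration with summable errors, as in [ArL]. The main new ingredients are a penalization argument (Section 5) and an explicit two-dimensional microstructure (Section 6). The penalization replaces excess decay, which a $C^{1,1}$ estimate alone does not provide. The singular solution in Theorem C is due to Nadirashvili and Vlăduţ [NV]; what is new is that it solves an effective equation of this kind.

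## 2. Standard tools

Solutions are continuous up to the boundary, and right-hand sides are bounded and continuous. We write $\|\cdot\|_U$ for the supremum norm on $U$. We write $w\in\mathcal P(k)$ if $\mathcal M^-(D^2w)\le k\le\mathcal M^+(D^2w)$ in the viscosity sense.

**(T1) Differences.** Suppose $H(D^2u_i,x)=f_i$, with $H$ continuous and elliptic. Then $u_1-u_2\in\mathcal P(f_1-f_2)$ if $H$ is independent of $x$ [CIL], or if one of the $u_i$ is locally $C^{1,1}$ [CCKS].

**(T2) ABP and Krylov–Safonov estimates** [CC, Chapters 3–4]. If $\mathcal M^+(D^2w)\ge k$ in $B_1$ and $w\le0$ on $\partial B_1$, then $\sup w\le C\|k\|_{L^n(\mathcal C)}$. Here $\mathcal C$ is the set where $w^+$, extended by zero, touches its concave envelope in $B_2$. If $w\in\mathcal P(k)$, then
$$\|w\|_{C^\beta(B_{1/2})}\le C(\|w\|_{B_1}+\|k\|_{L^n(B_1)}).$$
Hölder estimates also hold up to any boundary portion that satisfies a uniform exterior ball condition and on which $w$ is Hölder continuous. If $k$ is constant, comparison with a paraboloid gives $|k|\le C\|w\|_{B_1}$.

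**(T3) The $W^{3,\delta}$ estimate** [ASS, Lemma 5.2, whose proof uses only ellipticity]. Let $G$ be elliptic, with $G(D^2v)=0$ and $|v|\le1$ in $B_1$. For $t>1$, every $y\in B_{1/2}$ outside a set of measure $Ct^{-\delta_0}$ admits a quadratic polynomial $P$ with $|v(x)-P(x)|\le t|x-y|^3$ in $B_1$.

**(T4) Boundary expansion** [SS, Theorem 1.2]. Let $G$ be elliptic, with $G(D^2v)=0$ and $|v|\le1$ in a half-ball $B_{1/4}^+$. Suppose $v=0$ on $\{x_n=0\}$. Then
$$|v-x_n(a+b\cdot x)|\le C|x|^{2+\alpha_0},\qquad |a|+|b|\le C,$$
for some $a\in\mathbb R$ and $b\in\mathbb R^n$.

The constants in the interior estimates of (T2), and in (T3) and (T4), depend only on $n,\lambda,\Lambda$.

**(T5)** Suppose that at each point $x_0$ of a closed ball there is an affine $\ell$ with $|u-\ell|\le A|x-x_0|^2$ on a neighborhood of fixed radius. Then $u$ is $C^{1,1}$ in the ball, with $|D^2u|\le C(n)A$ [CC, Proposition 1.1].

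The Dirichlet problems below are solvable by Perron's method. For equations involving $F$, first mollify $F$ in $y$ and then use (T2) to pass to the limit.

In Sections 3–5 we assume (H) and the following property.

**(Q)** Solutions of $F(D^2u,y)=\text{constant}$ are locally $C^{1,1}$.

This holds if $F$ is regular. It also holds if $F\in S_2$, by Caffarelli's Schauder theorem [CC, Theorem 8.1].

Under these assumptions the theory of Evans [E] applies. The number $\bar F(M)$ is the unique constant for which there is a periodic solution of
$$F(M+D^2w_M,y)=\bar F(M),\qquad\text{and we may take }\ \|w_M\|_{\mathbb R^n}\le C|M|. \tag{2.1}$$
The operator $\bar F$ is elliptic and vanishes at $0$. It is convex or concave if $F$ is. Solutions of (1.1) converge uniformly to the solution of the effective problem. The comparison principle needed for these facts follows from (T1), because $w_M\in C^{1,1}$.

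Our estimates use periodicity only through (2.1), so we may translate and rotate coordinates. We may also normalize solutions: replacing $F$ by $a^{-1}F(aM,y)$, $a>0$, preserves all hypotheses with the same constants.

Finally, $\omega_f(r)\le2\omega_f(s)$ for $r\le s\le2r$. Hence, for $U\subset B_1$ of diameter comparable to $1$ and $\theta\in(0,\frac12]$,
$$\sum_{k\ge0}\omega_f(\theta^k)\le C\|f\|_{X(U)}. \tag{2.2}$$

## 3. Approximation at every scale

Put $G_\varepsilon=\bar F$ for $\varepsilon<1$ and $G_\varepsilon=F(\cdot,0)$ for $\varepsilon\ge1$.

**Lemma 3.1.** *Let $U\subset B_1$ be open and $|c|\le1$. Suppose $\|u\|_{C^\beta(\bar U)},\|v\|_{C^\beta(\bar U)}\le1$, that $u=v$ on $\partial U$, and that*
$$F(D^2u,x/\varepsilon)=c=G_\varepsilon(D^2v)\quad\text{in }U.$$
*Then $\|u-v\|_U\le C\min(\varepsilon,\varepsilon^{-1})^\sigma$, where $C,\sigma>0$ depend only on $n,\lambda,\Lambda,\kappa,\gamma,\beta$.*

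*Proof.* By symmetry it suffices to bound $E=\max(u-v)$, assuming $E\in(0,2]$. Set $d=(E/16)^{1/\beta}$ and
$$\Phi(x,y)=u(x)-v(y)-2d^{-2}|x-y|^2+\tfrac E8|x|^2\quad\text{on }\bar U\times\bar U.$$
Then $\max\Phi\ge E$. If $\Phi(x,y)\ge E/2$, then $|x-y|\le d$, and $u-v\ge5E/16$ at both $x$ and $y$. Both points therefore have distance greater than $d$ from $\partial U$.

Testing in each variable separately gives $\mathcal M^+(D^2\Phi)\ge-Cd^{-2}$ in $2n$ variables. The same inequality holds for $(\Phi-E/2)^+$, extended by zero. By ABP, the contact set of this function has measure at least $C^{-1}(Ed^2)^{2n}$. The same bound holds for the projection of the contact set onto the $y$ variable. At contact points, $\Phi>E/2$.

Cover $\{y\in U:\operatorname{dist}(y,\partial U)>d\}$ by $Cd^{-n}$ balls of radius $d/2$ centered in that set, and apply (T3) on their doubles. For $t>d^{-3}$ and all such $y$ outside a set of measure $C(td^3)^{-\delta_0}$, there are $p$ and $M$ with
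$$|v(y+\xi)-v(y)-p\cdot\xi-\tfrac12M\xi\cdot\xi|\le t|\xi|^3\qquad(|\xi|\le d/2). \tag{3.1}$$
Take $t=C_1E^{-N}$, with $C_1$ and $N$ sufficiently large. Then (3.1) holds at $y=y_0$ for some contact point $(x_0,y_0)$. It implies $G_\varepsilon(M)=c$ and $|M|\le Ct$.

The function $\Phi$ lies below a supporting plane at $(x_0,y_0)$. Evaluating at $(x_0+\xi,y_0+\xi)$ gives, for some $b$,
$$\chi(\xi):=u(x_0+\xi)-u(x_0)-b\cdot\xi-\tfrac12M\xi\cdot\xi\le-\tfrac E8|\xi|^2+t|\xi|^3\qquad(|\xi|\le d/2).$$

If $\varepsilon\ge1$, the viscosity inequality yields
$$c\le F(M-\tfrac E4I,x_0/\varepsilon)\le c+\kappa|M|\varepsilon^{-\gamma}-n\lambda E/4.$$
Thus $E\le Ct\varepsilon^{-\gamma}$.

If $\varepsilon<1$, then $\chi(\xi)-\varepsilon^2w_M((x_0+\xi)/\varepsilon)$ belongs to $\mathcal P(0)$, by (T1). Apply the maximum principle on the ball of radius $r=E/(16t)\le d/2$. This gives $Er^2/16\le2\varepsilon^2\|w_M\|_{\mathbb R^n}$, and so $E^3\le C\varepsilon^2t^3$.

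Substituting $t=C_1E^{-N}$ proves the lemma in both cases. ∎

A *model domain* is either $\mathcal D=B_1$, with $\Gamma=\emptyset$, or
$$\mathcal D=B_1\cap\{x_n>\phi(x')\},\qquad\Gamma=B_1\cap\{x_n=\phi(x')\},$$
where $\phi(0)=0$, $D\phi(0)=0$ and $|D^2\phi|\le1$. Write $\mathcal D_r=\mathcal D\cap B_r$.

**Lemma 3.2.** *There are $C,\sigma,\beta>0$ with the following property. Let $F(D^2u,x/\varepsilon)=f$ in a model domain, let $|c|\le\|f\|_{\mathcal D}$, and put $N=\|u\|_{\mathcal D}+\|f\|_{\mathcal D}+\operatorname{Lip}(u|_\Gamma)$. The solution of $G_\varepsilon(D^2v)=c$ in $\mathcal D_{1/2}$, with $v=u$ on $\partial\mathcal D_{1/2}$, satisfies*
$$\|u-v\|_{\mathcal D_{1/2}}\le C\big(\min(\varepsilon,\varepsilon^{-1})^\sigma N+\|f-c\|_{L^n(\mathcal D)}\big).$$
*If $\mathcal D=B_1$, the same bound holds for $\|u-v\|_{C^\beta(B_{1/4})}$.*

*Proof.* Let $u'$ solve $F(D^2u',x/\varepsilon)=c$ in $\mathcal D_{1/2}$ with boundary values $u$. The domain $\mathcal D_{1/2}$ satisfies a uniform exterior ball condition. By (T2), first $u$, and then $u'$ and $v$, have Hölder norms at most $CN$ on its closure. After normalization, Lemma 3.1 bounds $u'-v$ in the supremum norm. Interpolation gives a Hölder bound with smaller exponents $\sigma$ and $\beta$.

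By (Q) and (T1), $u-u'\in\mathcal P(f-c)$, with zero boundary values. By (T2), its supremum norm is at most $C\|f-c\|_{L^n}$. So is its $C^\beta(B_{1/4})$ norm when $\mathcal D=B_1$. ∎

## 4. The boundary estimate

We treat two cases together.

- **Interior case.** Here $\mathcal D=B_1$, and $\mathcal V$ is the space of polynomials of degree at most two.
- **Boundary case.** Here $\Gamma\ne\emptyset$ and $|D^2\phi|\le\tau$, with $\tau$ given by the next lemma. We put $q(x')=\frac12D^2\phi(0)x'\cdot x'$ and
$$\mathcal V=\{a(x_n-q(x'))+x_n\,b\cdot x:\ a\in\mathbb R,\ b\in\mathbb R^n\}.$$

For a polynomial $P$, let $|P|$ be the sum of the absolute values of its coefficients.

**Lemma 4.1.** *Let $H$ be elliptic and $H(D^2z)=0$ in $\mathcal D_{1/2}$. In the interior case, assume $H\in S_2$. Then there is $R\in\mathcal V$ with*
$$|R|\le C\|z\|_{\mathcal D_{1/2}},\qquad\|z-R\|_{\mathcal D_\theta}\le\tfrac12\theta^2\|z\|_{\mathcal D_{1/2}}+C\|z\|_{\Gamma\cap B_{1/2}}.$$
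*The constants $\theta\in(0,\frac18)$, $\tau\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$ and, in the interior case, the $S_2$ constants.*

*Proof.* Normalize so that $\|z\|_{\mathcal D_{1/2}}=1$. Then $|H(0)|\le C$ by (T2). In the interior case, choose $|t|\le C$ with $H(tI)=0$. Apply the $S_2$ estimate to $z-t|x|^2/2$, and let $R$ be the second-order Taylor polynomial of $z$.

In the boundary case, choose $\theta$ so that $C\theta^{\alpha_0}\le1/4$ in (T4). We claim that if $\tau$ is small and $|z|\le\tau$ on $\Gamma\cap B_{1/2}$, then $\|z-R\|_{\mathcal D_\theta}\le\theta^2/2$ for some $R\in\mathcal V$, with $a,b$ bounded as in (T4).

Otherwise, take counterexamples $H_k,\phi_k,z_k$ with $\tau=1/k$. Exterior ball barriers give $|z_k|\le1/k+C\operatorname{dist}(\cdot,\Gamma_k)$ in $\mathcal D^k_{1/4}$. Along a subsequence, $H_k\to H$ locally uniformly, and $z_k\to z$ locally uniformly in $B_{1/4}^+$. The limit satisfies the hypotheses of (T4). With the resulting $a$ and $b$, the polynomial $a(x_n-q_k)+x_n\,b\cdot x$ gives a contradiction for large $k$.

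If instead $\|z\|_{\Gamma\cap B_{1/2}}>\tau$, take $R=0$ and $C\ge1/\tau$. ∎

**Proposition 4.2.** *Let $F(D^2u,x/\varepsilon)=f$ in $\mathcal D$, with $\|u\|_{\mathcal D}+\|f\|_{X(\mathcal D)}\le1$. Assume one of the following.*

*(i) We are in the interior case, $F\in S_2$, and $\varepsilon\ge1$.*

*(ii) We are in the boundary case, $\varepsilon>0$, $|D^2\phi(x')-D^2\phi(0)|\le\omega(|x'|)$, and $u=g$ on $\Gamma$, where $\|g\|_{C^{2,\omega}}\le1$.*

*Then there is an affine $\ell$ with $|\ell|\le C$ and $|u-\ell|\le C|x|^2$ in $\mathcal D$. The constant is independent of $\varepsilon$.*

Case (ii) requires no hypothesis on $\bar F$.

*Proof.* Let $T=0$ in case (i). In case (ii), let $T$ be the second-order Taylor polynomial of $g$ at $0$. Put $r_k=\theta^k$. Starting with $P_0=T$, we construct polynomials $P_k\in T+\mathcal V$. Let $\ell_k$ be the affine part of $P_k$, and define
$$E_k=r_k^{-2}\|u-P_k\|_{\mathcal D_{r_k}},\qquad Z_k=1+|P_k|+E_k,$$
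$$\delta_k=\min(\varepsilon/r_k,r_k/\varepsilon)^\sigma+\omega_f(r_k)+\omega(r_k).$$
By (2.2), $\sum_k\delta_k\le C$, uniformly in $\varepsilon$.

Fix $k$ and write $r=r_k$. In case (ii), write $P_k=T+a(x_n-q)+x_n\,b\cdot x$, so that $|a|+|b|\le CZ_k$. On $\Gamma\cap B_r$ we have $|x_n-q|\le Cr^2\omega(r)$, $|x_n|\le r^2$ and $|D\phi|\le r$. Consequently
$$\|u-P_k\|_{\Gamma\cap B_r}\le CZ_kr^2\omega(r),\qquad\operatorname{Lip}\big((u-\ell_k)|_{\Gamma\cap B_r}\big)\le CZ_kr. \tag{4.1}$$

The function $\tilde u(x)=r^{-2}(u-\ell_k)(rx)$ solves the equation with parameter $\varepsilon/r$ in the model domain $\tilde{\mathcal D}=r^{-1}\mathcal D_r$. Lemma 3.2 and (4.1) give $c$ and $v$ with
$$G_{\varepsilon/r}(D^2v)=c,\qquad\|\tilde u-v\|_{\tilde{\mathcal D}_{1/2}}\le C\delta_kZ_k.$$
Put $z=v-\frac12D^2P_k\,x\cdot x$. Then $|z|\le E_k+C\delta_kZ_k$ in $\tilde{\mathcal D}_{1/2}$, and $|z|\le C\delta_kZ_k$ on $\tilde\Gamma\cap B_{1/2}$.

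Apply Lemma 4.1 with $H=G_{\varepsilon/r}(D^2P_k+\cdot)-c$ to obtain $R$. Set $P_{k+1}=P_k+r^2R(\cdot/r)$. In the boundary case the quadratic form associated with $\tilde{\mathcal D}$ is $rq$, so $P_{k+1}\in T+\mathcal V$. We obtain
$$E_{k+1}\le\tfrac12E_k+C\delta_kZ_k,\qquad|P_{k+1}|\le|P_k|+C_1E_k+C\delta_kZ_k,$$
with $C_1\ge1$. Thus $W_k=1+|P_k|+2C_1E_k$ satisfies $W_{k+1}\le(1+C\delta_k)W_k$. It follows that $Z_k\le C$ for all $k$.

Hence $\|u-\ell_k\|_{\mathcal D_{r_k}}\le Cr_k^2$. The construction also gives $\|\ell_{k+1}-\ell_k\|_{B_{r_k}}\le Cr_k^2$. The limit $\ell=\lim\ell_k$ has the required properties. ∎

By scaling and (T5), case (i) has the following consequence:
$$\text{every operator in }S_2\text{ satisfying (H) is regular.} \tag{4.2}$$

## 5. Penalization and the proof of Theorem A

The idea is to construct a single solution of the effective equation that follows $u^\varepsilon$ at all scales between $\varepsilon$ and $1$. The price is an additional source term, which we estimate in $X$.

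**Proposition 5.1.** *If $F$ and $\bar F$ are regular, then (b) holds.*

*Proof.* Let $F(D^2u,x/\varepsilon)=f$ in $B_1$, with $\|u\|_{B_1}+\|f\|_{X(B_1)}\le1$. By translation and scaling, it suffices to prove $|D^2u|\le C$ in some neighborhood of $0$.

Let $R\ge4$ be a constant to be chosen. If $R\varepsilon>1/4$, apply the regularity of $F$, rescaled to $B_{\min(\varepsilon,1)}$. So assume $s:=R\varepsilon\le1/4$, and set
$$\rho(x)=(|x|^2+s^2)^{1/2},\qquad Q=\inf_{\ell\text{ affine}}\|\rho^{-2}(u-\ell)\|_{B_1}<\infty,\qquad\Theta=1+R^{-\sigma}Q.$$
For a constant $\mu\ge1$ to be chosen, let $z$ solve
$$\bar F(D^2z)=f+\mu h\ \text{ in }B_1,\qquad z=u\ \text{ on }\partial B_1,\qquad\text{where }h:=\rho^{-2}(z-u). \tag{5.1}$$
This equation satisfies the comparison principle. The constants $\pm3$ are barriers, so $|z|\le3$. Until the end of Step 4, all constants are independent of $R$.

*Step 1: a local estimate.* Let $x\in B_{1/2}$ and $r=\rho(x)/2$. Then $B_r(x)\subset B_1$, and $r\le\rho\le3r$ on this ball. Put
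$$\delta(r)=(1+Q)(\varepsilon/r)^\sigma+\omega_f(r),\qquad\tilde u(y)=r^{-2}u(x+ry),\qquad\tilde z(y)=r^{-2}z(x+ry).$$
In the rescaled formulas, $f$, $h$ and $\rho$ are evaluated at $x+ry$.

Apply Lemma 3.2 to $\tilde u$, after subtracting an affine function that nearly attains $Q$. We obtain $c$ and $v$ with $\bar F(D^2v)=c$ and
$$\|\tilde u-v\|_{C^\beta(B_{1/4})}+\|f-c\|_{L^n(B_1)}\le C\delta(r). \tag{5.2}$$
The function $\zeta=\tilde z-v$ belongs to $\mathcal P(f-c+\mu h)$, and
$$m:=\|\zeta\|_{B_{1/4}}\le9\|h\|_{B_r(x)}+C\delta(r).$$
Consider
$$\chi=\zeta-16m|y|^2-\|\tilde u-v\|_{B_{1/4}}-288n\Lambda m/\mu.$$
It is nonpositive on $\partial B_{1/4}$. Where $\chi>0$, we have
$$\mu h=\mu(r/\rho)^2(\tilde z-\tilde u)\ge32n\Lambda m,$$
and therefore $\mathcal M^+(D^2\chi)\ge f-c$. Applying ABP to $\chi^+$ gives $\chi(0)\le C\delta(r)$. The same argument applies to $-\zeta$. Thus
$$|h(x)|\le C\delta(r)+C_2\mu^{-1}\|h\|_{B_r(x)}, \tag{5.3}$$
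with constants independent of $\mu$. Fix $\mu=\max(1,6C_2)$.

The Krylov–Safonov estimate for $\zeta$, together with (5.2), now gives
$$r^\beta[h]_{C^\beta(B_{r/8}(x))}\le C\big(\delta(r)+\|h\|_{B_r(x)}\big). \tag{5.4}$$

*Step 2: summation over scales.* For $j\ge0$ let
$$A_j=\{x\in B_1:2^{-j}\le\rho(x)<2^{1-j}\},\qquad e_j=\|h\|_{A_j},\qquad d_j=\delta(2^{-j}).$$
Set $e_j=d_j=0$ if $A_j$ is empty. A nonempty $A_j$ satisfies $2^{1-j}>R\varepsilon$, so (2.2) gives $\sum d_j\le C\Theta$.

We have $e_0,e_1\le16$. For $j\ge2$, (5.3) gives
$$e_j\le Cd_j+\tfrac16(e_{j-1}+e_j+e_{j+1}).$$
Only finitely many terms are nonzero. Summing and absorbing, we obtain $\sum e_j\le C\Theta$.

*Step 3: the $X$ norm of $h$.* Choose $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\varphi(2^jt)=1$ for $t>0$. On $B_{1/2}$ write $h=\sum_{j\ge0}h_j$, where $h_j=h\,\varphi(2^j\rho)$. The function $h_j$ vanishes outside $B_{2^{1-j}}$. By (5.4),
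$$\|h_j\|_{B_{1/2}}+2^{-j\beta}[h_j]_{C^\beta(B_{1/2})}\le Cb_j,\qquad b_j=\sum_{|i-j|\le2}(d_i+e_i).$$
Hence $\omega_{h_j}(r)\le Cb_j\min\{(2^jr)^\beta,(2^jr)^{-1}\}$, and so $\|h_j\|_{X(B_{1/2})}\le Cb_j$. Step 2 gives $\|h\|_{X(B_{1/2})}\le C\Theta$.

*Step 4: conclusion.* Applying the regularity of $\bar F$ to (5.1) gives $|D^2z|\le C\Theta$ in $B_{1/4}$. Let $\ell$ be the tangent plane of $z$ at $0$. Since $|z|\le3$, we have $|z-\ell|\le C\Theta|x|^2$ throughout $B_1$. Also $|u-z|=\rho^2|h|\le C\Theta\rho^2$. Therefore
$$Q\le C(1+R^{-\sigma}Q).$$
Choose $R$ so that $CR^{-\sigma}\le1/2$. Then $Q\le C$, and so $\inf_\ell\|u-\ell\|_{B_\varepsilon}\le C\varepsilon^2$. The regularity of $F$, rescaled to $B_\varepsilon$, gives $|D^2u|\le C$ in $B_{\varepsilon/2}$. ∎

The same penalization turns an interior solution into a solution with zero boundary values.

**Lemma 5.2.** *Let $G$ be elliptic with $G(0)=0$. Suppose $G(D^2u)=f$ in $B_2$ and $\|u\|_{B_2}+\|f\|_{B_2}\le1$. There is a function $k$ with $\|k\|_{C^{\beta'}(\bar B_1)}\le C$ such that the solution of*
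$$G(D^2z)=f+k\ \text{ in }B_1,\qquad z=0\ \text{ on }\partial B_1$$
*satisfies $|z-u|\le|x|^3$. The constants $C,\beta'>0$ depend only on $n,\lambda,\Lambda$.*

*Proof.* For $s\in(0,1)$ let $\rho=(|x|^2+s^2)^{1/2}$. Put $\mu=3(n+1)\Lambda$, so that $\mathcal M^+(D^2\rho^3)\le\mu\rho$. Solve
$$G(D^2z_s)=f+k_s,\qquad k_s=\mu\rho^{-2}(z_s-u),\qquad z_s|_{\partial B_1}=0.$$
The functions $u\pm\rho^3$ are barriers. Thus $|z_s-u|\le\rho^3$ and $|k_s|\le\mu\rho$. By (T2), $z_s-u$ is bounded in some $C^\beta(\bar B_1)$, uniformly in $s$.

If $\rho(x)\le\rho(y)$ and $d=|x-y|$, it follows that
$$|k_s(x)-k_s(y)|\le C\min\{\rho(y),\ d^\beta\rho(y)^{-2}+d\}\le Cd^{\beta/3}.$$
Let $s\to0$ along a subsequence. ∎

*Proof of Theorem A.* Proposition 5.1 gives (a)⇒(b), and (c)⇒(d) is immediate.

For (b)⇒(c), normalize so that $\|f\|_X+\|g\|_{C^{2,\omega}}\le1$. Then $|u^\varepsilon|\le C$ by ABP. Given $x\in\Omega$, let $x_0$ be a nearest boundary point and put $d=|x-x_0|$. After a rigid motion and a dilation depending only on $\Omega$, Proposition 4.2(ii) applies at $x_0$. It gives an affine $\ell$, with bounded slope, such that $|u^\varepsilon-\ell|\le C|\cdot-x_0|^2$ in a fixed neighborhood of $x_0$. By boundedness, this holds throughout $\Omega$.

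Apply (b) to $u^\varepsilon-\ell$ in $B_{\min(d,1)}(x)$. This gives $|D^2u^\varepsilon|\le C$ in the concentric ball of half the radius. Interpolation gives $|Du^\varepsilon(x)|\le C$, and (1.3) follows.

For (d)⇒(a), let $\varepsilon\to0$ in (d). Solutions of $\bar F(D^2z)=f$ in $B_1$ with zero boundary values then satisfy $\|z\|_{C^{1,1}}\le C\|f\|_X$.

Now let $\bar F(D^2u)=f$ in $B_2$, with $\|u\|_{B_2}+\|f\|_{X(B_2)}\le1$. The function $z$ from Lemma 5.2 is bounded in $C^{1,1}$. Its tangent plane $\ell$ at $0$ therefore satisfies $|u-\ell|\le C|x|^2$ in $B_1$. Translation, scaling and (T5) show that $\bar F$ is regular. ∎

*Proof of Corollary B.* By (4.2), both $F$ and $\bar F$ are regular, so Theorem A applies. Convex and concave operators belong to $S_2$ by the Evans–Krylov theorem [CC, Chapter 6]. In two dimensions every elliptic operator belongs to $S_2$, by Nirenberg's theorem [FR, Chapter 4]. ∎

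## 6. The counterexample

Call a function on $\mathcal S^m$ *admissible* if it is Lipschitz, positively $1$-homogeneous, and nondecreasing in the matrix order. In this section, "uniformly elliptic" means elliptic with some positive constants. We consider operators of the form
$$G=h_0+\sum_{j=1}^J(h_j+k_j)^+, \tag{6.1}$$
where the $h_j$ are admissible and concave, the $k_j$ are admissible and convex, and $h_0$ is uniformly elliptic.

We first realize the equation $G=0$ by homogenization. We then show that the Nadirashvili–Vlăduţ solution satisfies such an equation.

### 6.1. The microstructure

**Proposition 6.1.** *Let $G$ be as in (6.1), and let $n\ge m+2$. There is an operator $F$ satisfying (H) with $\gamma=1$, each of whose frozen operators is positively $1$-homogeneous and either convex or concave, such that*
$$G(M)=0\quad\Longrightarrow\quad\bar F(M\oplus0)=0.$$

*Proof.* We may assume $n=m+2$, since we can add the Laplacian in any further variables. Denote the last two variables by $z=(s,t)$, and put $E=e_t\otimes e_t\in\mathcal S^2$.

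Choose $C_0$ large and then $\delta\in(0,1]$ small, so that
$$\hat k=\delta\Big(C_0\operatorname{tr}M-\sum_{j=1}^Jh_j\Big),\qquad\hat h=h_0-\delta(C_0+J+2)\operatorname{tr}M$$
are admissible. They are convex and concave, respectively.

*Step 1: a Hessian field on a strip.* We work on $(\mathbb R/2\pi\mathbb Z)\times[0,1]$. Let
$$\eta_0(t)=\exp\Big(-\frac1{(t-\frac14)(\frac34-t)}\Big)\quad\text{on }(\tfrac14,\tfrac34),$$
extended by zero. Choose a compact interval $I_0\subset(\frac14,\frac34)$ on which $\eta_0',\eta_0''>0$. Choose a smooth $\theta\ge0$, supported in the interior of $I_0$, with $\int\theta=1$. Let $\eta$ be a multiple of $\eta_0$ such that $\eta''>1+\max\theta$ on $I_0$. Since $\eta$ is log-concave, $\eta\eta''\le\eta'^2$.

Choose $b\in C_c^\infty(0,1)$ with $b\ge0$, $\int b=1$, and $b=1$ on $[\frac14,\frac34]$. Put
$$\zeta=-\eta(t)(1-\cos s),\qquad Y=D^2\zeta+\delta b(t)E.$$
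With $c=\cos s$, direct calculation gives
$$\det(D^2\zeta+\sigma E)=-\sigma\eta c-(1-c)\big[(1+c)\eta'^2-c\,\eta\eta''\big]. \tag{6.2}$$

Suppose $\eta>0$ and $\sigma>0$. The determinant is negative for $c>0$, equals $-\eta'^2$ for $c=0$, and is at most $|c|\eta(\sigma-\eta'')$ for $c<0$ and $t\in I_0$. Therefore
$$\det Y<0\quad\text{and}\quad\det(Y+\theta E)<0\qquad\text{for }t\in I_0. \tag{6.3}$$

Moreover, $Y$ has a positive eigenvalue whenever $t\in[\frac14,\frac34]$. At the endpoints, $Y=\delta E$. In the interior there are three cases.

- If $c<0$, then $Y_{ss}=-\eta c>0$.
- If $c>0$, or if $c=0$ and $\eta'\ne0$, then $\det Y<0$.
- If $c=0$ and $\eta'=0$, then $\eta''\le0$, so $Y_{tt}\ge\delta$.

Outside $[\frac14,\frac34]$ we have $Y\ge0$. A partition of unity therefore gives a smooth positive definite field $A_1(z)$ with $A_1:Y\ge0$, equal to the identity near $t=0,1$.

For $Z\in\mathcal S^2$ with $\det Z<0$, let $\mathcal A(Z)=(Z^2)^{-1/2}$. This matrix is positive definite, depends smoothly on $Z$, and satisfies $\mathcal A(Z):Z=0$. Take a smooth cutoff $0\le\psi(t)\le1$, supported in the interior of $I_0$ and equal to $1$ on $\operatorname{supp}\theta$. Using (6.3), define
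$$A=\psi\mathcal A(Y)+(1-\psi)A_1,\qquad B=\psi\mathcal A(Y+\theta E)+(1-\psi)A_1.$$
These fields are smooth and positive definite, and $A:Y\ge0$. Furthermore,
$$A=B\ \text{ where }\theta=0,\qquad A:Y=B:(Y+\theta E)=0\ \text{ where }\theta>0. \tag{6.4}$$

*Step 2: the operator on one strip.* For $1\le j\le J$, $M\in\mathcal S^m$ and $N\in\mathcal S^2$, put
$$F_j(M,N,z)=\max\{A:N,\ B:N+\theta B_{tt}k_j(M)\}+(A:Y)\,h_j(M).$$
By (6.4), this is concave in $(M,N)$ where $\theta=0$, and convex where $\theta>0$. It equals $\operatorname{tr}N$ near $t=0,1$.

Fix $M$, write $g_j=h_j(M)+k_j(M)$, and set
$$N_j(z)=-h_j(M)Y-g_j^+\theta E.$$
We claim that $F_j(M,N_j,z)=0$. Where $\theta=0$, the two terms of $F_j$ cancel. Where $\theta>0$, (6.4) gives
$$F_j(M,N_j,z)=\theta\max\{-A_{tt}g_j^+,\ B_{tt}(g_j-g_j^+)\}=0.$$

On two further strips use the operators $\operatorname{tr}N+\theta\hat h(M)$ and $\operatorname{tr}N+\theta\hat k(M)$. They vanish on the fields $-\theta\hat h(M)E$ and $-\theta\hat k(M)E$, respectively.

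*Step 3: assembly.* Stack these $J+2$ strips in the $t$ direction and extend periodically. We obtain an operator $F_*(M,N,z)$ and a field $N_*(z)$ with $F_*(M,N_*,z)=0$. The operator is nondecreasing in $M$ and uniformly elliptic in $N$.

For a matrix in $\mathcal S^{m+2}$ with diagonal blocks $M$ and $N$, define
$$F=F_*\big(M,\ N+\delta(\operatorname{tr}M)E,\ z\big).$$
This operator is uniformly elliptic and positively $1$-homogeneous. It is convex or concave for each $z$. It is Lipschitz in $z$ with constant $C(|M|+|N|)$.

By construction, $N_*-\delta(\operatorname{tr}M)E=D^2W-\pi(t)E$, where $W$ and $\pi$ are smooth and periodic. The integral of $\pi$ over one period is
$$\sum_{j=1}^J(\delta h_j+g_j^+)+\hat h+\hat k+\delta(J+2)\operatorname{tr}M=G(M).$$
If $G(M)=0$, there is a periodic $w_1(t)$ with $w_1''=-\pi$. Then $w=W+w_1$ solves $F(M\oplus D^2w,z)=0$, so $\bar F(M\oplus0)=0$.

Finally, dilate $s$ and $t$ so that both periods equal $1$. This changes only the structural constants. ∎

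### 6.2. Equations for smooth cones

**Lemma 6.2.** *Let $m\ge2$. Let $\Sigma\subset\mathcal S^m\setminus\{0\}$ be a cone and a smooth embedded submanifold, with $\Sigma\cap\{|M|=1\}$ compact. Suppose*
$$\mathcal M^-(M-M')\le0\qquad\text{for all }M,M'\in\Sigma\cup\{0\}. \tag{6.5}$$
*Then some operator of the form (6.1) vanishes on $\Sigma$.*

*Proof.* We use the following fact twice. If $g$ is smooth and $1$-homogeneous on an open cone, then $D^2g(M)$ annihilates $M$. Since the Hessian of $|M|$ is $|M|^{-1}$ times the projection onto $M^\perp$, the functions $C|M|\pm g$ have nonnegative Hessians on any given closed subcone when $C$ is large.

Let $\mathcal N$ be the minimal Pucci operator with constants $\lambda/2$ and $2\Lambda$. Then
$$\mathcal N(M)\le\mathcal M^-(M)-\tfrac\lambda2|M|. \tag{6.6}$$

*Step 1: a local equation.* Fix $M_0\in\Sigma$ with $|M_0|=1$. By (6.5), the tangent space $T_{M_0}\Sigma$ contains no nonzero positive semidefinite matrix. By separation, it is orthogonal to some positive definite $A_0$.

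Let $\Pi$ be the nearest-point projection onto $\Sigma$, defined near the ray through $M_0$. The function $g(M)=A_0:(M-\Pi(M))$ is smooth and $1$-homogeneous. It vanishes on $\Sigma$, and $Dg(M_0)=A_0$.

Put $b(M)=|M|-M_0:M$, so that $b(M_0)=0$ and $Db(M_0)=0$. Take $C$ large, and then take a sufficiently thin open convex cone $V\ni M_0$. On $V$, the function $g+Cb$ is convex, $g-Cb$ is concave, and both have gradients close to $A_0$.

Let $k$ be the supremum of the tangent planes of $g+Cb$ at points of $V$. Let $h'$ be the infimum of those of $g-Cb$. These functions are admissible and uniformly elliptic, with $k$ convex and $h'$ concave. They satisfy $h'+k=0$ on $\Sigma\cap V$, and $h'(M_0)=0$.

*Step 2: a global inequality.* For small $\eta>0$, define
$$h''(M)=\sup_{t\ge0}\mathcal N\big(M-t(M_0-\eta I)\big).$$
For $M\notin V$ we have $|M-tM_0|\ge c(|M|+t)$. For $M\in(\Sigma\cup\{0\})\setminus V$, inequalities (6.5) and (6.6) therefore give
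$$\mathcal N\big(M-t(M_0-\eta I)\big)\le-\tfrac\lambda2|M-tM_0|+2m\Lambda\eta t\le-\tfrac{c\lambda}2|M|.$$
In particular, $h''(0)=0$. It follows that $h''$ is finite, admissible and uniformly elliptic. It is concave, being a partial supremum of a jointly concave function. Also $h''(M_0)\ge\mathcal N(\eta I)>0$.

Take $h=\min(h',Lh'')$ with $L$ large. Then $h+k\le0$ on all of $\Sigma$, and $h+k=0$ on $\Sigma\cap W$ for some open cone $W\ni M_0$.

*Step 3: patching.* By compactness, finitely many such cones $W_1,\dots,W_J$ cover $\Sigma$. Let $(h_j^*,k_j^*)$ be the corresponding pairs. Take smooth $0$-homogeneous functions $\chi_j\ge0$, supported in $W_j$, with $\sum\chi_j=1$ on $\Sigma$.

Let
$$\mathcal N_*(M)=\int\mathcal N(TM)\,\nu(T)\,dT,$$
where $\nu$ is a smooth probability density on $GL(\mathcal S^m)$ supported sufficiently close to the identity. This function is concave, admissible, uniformly elliptic, and smooth away from $0$. By (6.5) and (6.6), it is negative on $\Sigma$.

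Put $\varrho_j=-\chi_j\mathcal N_*$, and choose $C$ so that each $\varrho_j+C|M|$ is convex. For small $\tau>0$, the functions
$$h_0=\tau\mathcal N_*,\qquad h_j=h_j^*-\tau C|M|,\qquad k_j=k_j^*+\tau(\varrho_j+C|M|)$$
satisfy the requirements of (6.1).

On $\Sigma\cap W_j$ we have $h_j+k_j=\tau\varrho_j\ge0$. On $\Sigma\setminus W_j$ we have $h_j+k_j\le0$ and $\varrho_j=0$. Hence, on $\Sigma$,
$$\sum_j(h_j+k_j)^+=\tau\sum_j\varrho_j=-h_0.\qquad∎$$

### 6.3. The singular solution

Let $P$ be the Cartan cubic on $\mathbb R^5$:
$$P=x_1^3+\tfrac32x_1(x_3^2+x_4^2-2x_5^2-2x_2^2)+\tfrac{3\sqrt3}2\big(x_2x_3^2-x_2x_4^2+2x_3x_4x_5\big).$$
It satisfies $\Delta P=0$ and $|DP|^2=9|x|^4$. By [NV, Theorem 1.1], for every $a\in(1,2)$ the function
$$u(x)=P(x)|x|^{-a}$$
is a viscosity solution in $B_1$ of a uniformly elliptic equation $H(D^2u)=0$.

Since $D^2u(tx)=t^{1-a}D^2u(x)$, the set $\Sigma=\{D^2u(x):x\ne0\}$ is a cone. Ellipticity of $H$, homogeneity and continuity give (6.5), with the ellipticity constants of $H$.

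**Lemma 6.3.** *The map $D^2u:\mathbb R^5\setminus\{0\}\to\mathcal S^5$ does not vanish and is a smooth embedding.*

*Proof.* We construct a smooth left inverse. First let $|x|=1$. Put
$$p=P(x),\qquad\xi=\tfrac13DP(x),\qquad K=D^2P(x),\qquad c=a(a+2),\qquad e=a(4-a),$$
$$V=x\otimes x,\qquad W=\xi\otimes\xi,\qquad S=x\otimes\xi+\xi\otimes x.$$
Euler's identity and differentiation of $|DP|^2=9|x|^4$ give
$$|\xi|=1,\quad x\cdot\xi=p,\quad Kx=6\xi,\quad K\xi=6x,\quad K^2+3D^2P(\xi)=18I+36V. \tag{6.7}$$
In particular, $|K|^2=126$. For $M=D^2u(x)$ and $L=M+apI$, we compute
$$L=K-3aS+cpV,$$
$$L^2=K^2-9e(V+W)+p(6c+9a^2-3ac)S-cep^2V.$$
Taking traces gives, for a constant $c_1=c_1(a)$,
$$\operatorname{tr}M=a(a-9)p,\qquad|M|^2=126-18e+c_1p^2.$$
Here $126-18e\ge54$, so $M\ne0$. By homogeneity, these two identities express $|x|$ and $P(x/|x|)$ as smooth functions of $D^2u(x)$ for every $x\ne0$.

It remains to recover a unit vector $x$ from $L$ and $p$. Define the linear map $T:\mathcal S^5\to\mathbb R^5$ by $T(Z)_k=\sum_{i,j}P_{ijk}Z_{ij}$. Harmonicity gives $T(I)=0$. Polarizing $|D^2P(v)|^2=126|v|^2$ gives $T(D^2P(v))=126v$. From (6.7),
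$$T(V)=6\xi,\qquad T(S)=12x,\qquad T(W)=12px-6\xi,\qquad T(K^2)=-162\xi.$$
Consequently
$$T(L)=(126-36a)\,x+6cp\,\xi,$$
$$-T(L^2)=36(2-a)ep\,x+(162+6cep^2)\,\xi.$$
This is a linear system for $(x,\xi)$, with determinant
$$162(126-36a)+324cep^2>0.$$
Solving it expresses $x$ smoothly in terms of $L$ and $p$. All these formulas make sense in a neighborhood of $\Sigma$, and together they define a smooth left inverse of $D^2u$. ∎

*Proof of Theorem C.* Choose $a\in(2-\alpha,2)$. The set $\Sigma\cap\{|M|=1\}$ is a continuous image of the unit sphere, so it is compact. By Lemmas 6.3 and 6.2, an operator of the form (6.1) vanishes on $\Sigma$.

Proposition 6.1, with $m=5$, gives $F$ such that $\bar F(M\oplus0)=0$ for all $M\in\Sigma$. Its frozen operators are convex or concave, with common ellipticity constants. The Evans–Krylov theorem gives $F\in S_2$, which proves (1).

Write $x=(x',x'')\in\mathbb R^5\times\mathbb R^{n-5}$, and put $U(x)=u(x')$. Then $\bar F(D^2U)=0$ classically where $x'\ne0$. The function $u$ takes both signs and is homogeneous of degree $3-a\in(1,1+\alpha)$. Therefore no $C^2$ function touches $U$ from above or below at a point of $\{x'=0\}$. Thus $U$ is an entire viscosity solution, and it is not $C^{1,\alpha}$ at $0$. This proves (2).

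Finally, apply Lemma 5.2 to a small positive multiple $\tau U$, which also solves the effective equation. We obtain a Hölder function $f$ such that the solution of $\bar F(D^2\bar u)=f$ in $B_1$, with zero boundary values, satisfies $|\bar u-\tau U|\le|x|^3$. Hence $\bar u\notin C^{1,\alpha}(B_{1/2})$. Since $u^\varepsilon\to\bar u$ uniformly, no sequence $u^{\varepsilon_k}$ with $\varepsilon_k\to0$ is bounded in $C^{1,\alpha}(B_{1/2})$. This proves (3). ∎
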